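\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\So}{\mathcal{S}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{Global existence and energy conservation of weak solutions to the inviscid nematic liquid crystal flow with $L^p$ vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-dimensional simplified Ericksen--Leslie system without viscosity, which couples the Euler equation to the harmonic map heat flow into the sphere. For every $p\in(1,\infty)$ we construct global weak solutions with vorticity in $L^p$. The data may have any size if the director lies in a closed hemisphere; data of degree zero and energy below $8\pi$ are also allowed. The solutions are strong vanishing viscosity limits, at the level of the vorticity, and they satisfy the energy equality even for $p<\frac32$. Thus the DiPerna--Majda theory of the Euler equation extends to liquid crystals in the whole range $1<p<\infty$. Planar directors give the corresponding theorem for the MHD equations with only magnetic diffusion, with no geometric condition. Finally, we show that the director relaxes in $L^2$ at the optimal rate, although the velocity need not decay.
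\end{abstract}

\tableofcontents

\section{Introduction}
The simplified Ericksen--Leslie system on $\R^2$ reads
\begin{align}\label{LC}
\left\{\begin{array}{l}
\partial_tu+u\cdot\nabla u+\nabla P=\nu\Delta u-\dv\sigma,\qquad \dv u=0,\\[1ex]
\partial_td+u\cdot\nabla d=\Delta d+|\nabla d|^2d,\qquad |d|=1,\\[1ex]
u|_{t=0}=u_0,\quad d|_{t=0}=d_0.
\end{array}\right.
\end{align}
Here $u(t,x)\in\R^2$ is the velocity, $P$ is the pressure and $\nu\ge0$ is the viscosity. The director $d(t,x)\in\Sp\subset\R^3$ gives the mean orientation of the molecules. It acts on the fluid through the Ericksen stress
$$\sigma_{ij}=\partial_id\cdot\partial_jd.$$
F. H. Lin \cite{Lin} proposed \eqref{LC} as a reduction of the theory of Ericksen and Leslie that retains its energy law. We write
$$\omega=\curl u=\partial_1u_2-\partial_2u_1,\qquad h=\Delta d+|\nabla d|^2d,\qquad E(t)=\tfrac12\|u(t)\|_{L^2}^2+\tfrac12\|\nabla d(t)\|_{L^2}^2 .$$
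With $E_0=E(0)$, the energy law for smooth solutions is
\begin{align}\label{EL}
E(t)+\int_0^t\|h\|_{L^2}^2\,ds+\nu\int_0^t\|\nabla u\|_{L^2}^2\,ds=E_0 .
\end{align}

Our subject is the inviscid case $\nu=0$, which contains two classical systems. A constant director gives the Euler equation. A planar director $d=(\cos\psi,\sin\psi,0)$ gives, for $b=\nabla^\perp\psi$ and a modified pressure, the MHD equations with only magnetic diffusion:
\begin{align}\label{MHD}
\left\{\begin{array}{l}
\partial_tu+u\cdot\nabla u+\nabla P=b\cdot\nabla b,\qquad \dv u=0,\\[1ex]
\partial_tb+u\cdot\nabla b=b\cdot\nabla u+\Delta b,\qquad \dv b=0.
\end{array}\right.
\end{align}

\subsection{The viscous liquid crystal flow}
Let $\nu>0$. F. H. Lin, J. Lin and C. Wang \cite{LLW} and M. C. Hong \cite{Hong} constructed global weak solutions that are smooth except at finitely many times. J. Huang, F. H. Lin and C. Wang \cite{HLW} included the Leslie stress. Singularities do occur, both for the harmonic map heat flow \cite{CDY} and for \eqref{LC} \cite{LLWWZ}. They are absent if the director takes values in a compact subset of an open hemisphere. Z. Lei, D. Li and X. Zhang \cite{LLZ} gave a proof of this fact based on a coercivity inequality for $h$.

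In all these works on \eqref{LC}, the control of $\nabla u$ comes from the viscous term in \eqref{EL}, and it disappears as $\nu\to0$. We know of no earlier global existence theorem for $\nu=0$ with general large non-planar data.

\subsection{The inviscid MHD and Oldroyd-B models}
Global regularity for \eqref{MHD} is a well-known open problem. Global weak solutions for data in $H^1$ were obtained by H. Kozono \cite{Kozono}, Z. Lei and Y. Zhou \cite{LZ}, and C. Cao and J. Wu \cite{CW}. For smoother data, Q. Jiu, D. Niu, J. Wu, X. Xu and H. Yu \cite{JNWXY} bounded the vorticity in $L^p$ for $2\le p<\infty$. These results all rest on an $L^2$ estimate for the vorticity.

A related system couples the Euler equation to a diffusive Oldroyd-B stress. There T. M. Elgindi and F. Rousset \cite{ER} corrected the vorticity by a singular integral of the stress, as T. Hmidi, S. Keraani and F. Rousset \cite{HKR} had done with the temperature in the Boussinesq system. W. Deng, Z. Luo and Z. Yin \cite{DLY} estimated the corrected vorticity in $L^p$, $1<p<\infty$, and obtained weak solutions of the co-rotation model with small stress. They also noted that such an $L^p$ theory was missing for the inviscid MHD equations.

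\subsection{Weak solutions of the Euler equation}
R. J. DiPerna and A. J. Majda \cite{DM} proved global existence for the Euler equation with vorticity in $L^p$, $p>1$. A. Cheskidov, M. C. Lopes Filho, H. J. Nussenzveig Lopes and R. Shvydkoy \cite{CLNS} showed on the torus that all such solutions conserve energy when $p\ge\frac32$, and that vanishing viscosity limits do so for every $p>1$. Strong convergence of the vorticity in this limit was proved in \cite{CCS,NSW}. These arguments use the fact that $\|\omega\|_{L^p}$ cannot increase, which fails for \eqref{LC}.

\subsection{Main results}
\begin{defi}\label{def}
A pair $(u,d)$ is a global weak solution of \eqref{LC} with $\nu=0$ if it has the following two properties.\\
(1) $\dv u=0$, $|d|=1$, $u\in L^\infty_T(L^2)$ and $\nabla d\in L^\infty_T(L^2)\cap L^2_T(H^1)$ for all $T>0$.\\
(2) For all vector-valued $\phi,\zeta\in C_c^\infty([0,\infty)\times\R^2)$ with $\dv\phi=0$,
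\begin{align*}
&\int_0^\infty\!\!\int u\cdot\partial_t\phi+(u\otimes u+\sigma):\nabla\phi\,dxdt+\int u_0\cdot\phi(0)\,dx=0,\\
&\int_0^\infty\!\!\int d\cdot\partial_t\zeta+(h-u\cdot\nabla d)\cdot\zeta\,dxdt+\int d_0\cdot\zeta(0)\,dx=0.
\end{align*}
\end{defi}

Throughout the paper,
$$p\in(1,\infty),\qquad q=2p,\qquad \BB=L^2\cap B^0_{q,2},\qquad \deg d=\frac1{4\pi}\int d\cdot(\partial_1d\times\partial_2d)\,dx.$$
We consider data with
\begin{align}\label{data}
u_0\in L^2,\quad \dv u_0=0,\quad \omega_0\in L^p,\quad |d_0|=1,\quad \nabla d_0\in\BB,
\end{align}
which satisfy one of two geometric conditions:
\begin{itemize}
\item[(G1)] $d_0$ takes values in a closed hemisphere;
\item[(G2)] $\deg d_0=0$ and $E_0<8\pi$.
\end{itemize}
We call the data \emph{smooth} if, in addition to \eqref{data}, $u_0$ and $\nabla d_0$ belong to $H^\infty=\bigcap_kH^k$.

\begin{theo}\label{th1}
Let $\nu=0$ and $p\in(1,\infty)$. Assume \eqref{data}, and either {\rm(G1)} or {\rm(G2)}. Then \eqref{LC} has a global weak solution such that, for all $T>0$,
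\begin{align}\label{class}
u\in C_T(L^2),\quad \omega\in C_T(L^p),\quad \nabla d\in C_T(L^2\cap L^q),\quad \nabla^2d\in L^2_T(L^2\cap L^q).
\end{align}
It satisfies the energy equality
\begin{align}\label{EE}
E(t)+\int_0^t\|h\|_{L^2}^2\,ds=E_0\qquad\text{for all }t\ge0.
\end{align}
\end{theo}

The solution is produced by the following theorem on the inviscid limit.

\begin{theo}\label{th2}
Let $(u_0,d_0)$ be as in Theorem \ref{th1}, and let $\nu_n\in(0,\frac12]$ tend to $0$. Let $(u_0^n,d_0^n)$ be smooth data with
\begin{align}\label{conv0}
\|u_0^n-u_0\|_{L^2}+\|\omega_0^n-\omega_0\|_{L^p}+\|d_0^n-d_0\|_{L^2}+\|\nabla d_0^n-\nabla d_0\|_{\BB}\to0.
\end{align}
If $(u_0,d_0)$ does not satisfy {\rm(G2)}, assume that every $d_0^n$ satisfies {\rm(G1)}. Then, for large $n$, the solution $(u^n,d^n)$ of \eqref{LC} with viscosity $\nu_n$ is global and smooth. A subsequence converges strongly, in all the norms in \eqref{class} and for all $T$, to a global weak solution with $\nu=0$ that satisfies \eqref{EE}. Along this subsequence,
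\begin{align}\label{diss}
\nu_n\int_0^T\|\nabla u^n\|_{L^2}^2\,dt\to0.
\end{align}
If $p\le2$, the left-hand side is at most $C_T\nu_n^{2-2/p}$.
\end{theo}

\begin{theo}\label{th3}
Let $p\in(1,\infty)$. Let $u_0\in L^2$ and $b_0\in\BB$ be divergence free, with $\omega_0\in L^p$. Then \eqref{MHD} has a global solution in the sense of distributions with these data, such that $u,b\in C_T(L^2)$, $\omega\in C_T(L^p)$ and $\nabla b\in L^2_T(L^2)$ for all $T>0$. For all $t\geq0$,
$$\|u(t)\|_{L^2}^2+\|b(t)\|_{L^2}^2+2\int_0^t\|\nabla b\|_{L^2}^2\,ds=\|u_0\|_{L^2}^2+\|b_0\|_{L^2}^2 .$$
\end{theo}

\begin{rema}
Neither {\rm(G1)} nor Theorem \ref{th3} involves smallness. For $p<2$ one may take $u_0=A\nabla^\perp(|x|^{2-a}e^{-|x|^2})$ with $A\neq0$ arbitrary and $1<a<\frac2p$. This field is unbounded and does not belong to $H^1$. The space $\BB$ contains $H^{1-1/p}$ and $BV\cap L^\infty$. Hence current sheets are allowed in Theorem \ref{th3}, and the regularity required of $\nabla d_0$ approaches that of the energy space as $p\to1$.
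\end{rema}

\begin{rema}
For $p=2$ and $\nabla d_0\in H^1$, one could also start from the $H^1$ energy method of \cite{LZ,CW} together with the coercivity of \cite{LLZ}. That method does not reach $p<2$. For $p<\frac32$, the class \eqref{class} does not imply the Onsager regularity $u\in L^3_T(B^{1/3}_{3,\infty})$.
\end{rema}

\begin{rema}
Conditions {\rm(G1)} and {\rm(G2)} serve only to exclude the bubbling of harmonic spheres. Without them our result is local in time (Remark \ref{local}); we do not continue solutions through bubbling. We also make no claim about $p=1$, $p=\infty$ or uniqueness. Non-uniqueness with vorticity in every $L^p$, $p<\infty$, has recently been announced for the Euler equation itself \cite{Choi}.
\end{rema}

Our last result concerns large times.

\begin{theo}\label{th4}
Let $(u,d)$ be any limit given by Theorem \ref{th2}, and assume $d_0-\bar d\in L^2$ for a constant $\bar d\in\Sp$. Then
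$$\omega\in L^\infty(0,\infty;L^p),\qquad \nabla d\in L^2(0,\infty;H^1\cap W^{1,q}),$$
and $\|\omega(t)\|_{L^p}$ has a limit as $t\to\infty$. If also $d_0-\bar d\in L^1$, then, with $E_\infty=\lim_{t\to\infty}E(t)$,
\begin{align}\label{decay}
\|d(t)-\bar d\|_{H^1}^2+\int_t^\infty\|\nabla d\|_{H^1}^2\,ds+\Big|\tfrac12\|u(t)\|_{L^2}^2-E_\infty\Big|\le C(1+t)^{-1}.
\end{align}
\end{theo}

\begin{rema}
The rates for $\|d-\bar d\|_{L^2}^2$ and $\int_t^\infty\|\nabla d\|_{L^2}^2ds$ are optimal. Indeed, let $\psi=e^{t\Delta}e^{-|x|^2}$. Then $u=0$, $d=(\cos\psi,\sin\psi,0)$ solves \eqref{LC} for every $\nu$, and both quantities are comparable to $(1+t)^{-1}$. We do not claim that the pointwise rate for $\|\nabla d(t)\|_{L^2}$ is optimal. The case $d\equiv\bar d$ shows that the velocity need not decay.
\end{rema}

\subsection{Motivations and main ideas}
Write $D_t=\partial_t+u\cdot\nabla$ and $\RR=\Delta^{-1}\curl\dv$. The vorticity satisfies
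\begin{align}\label{vort}
D_t\omega-\nu\Delta\omega=-\curl\dv\sigma=-\Delta\RR\sigma .
\end{align}
The source contains three derivatives of $d$, while \eqref{EL} controls at most two. In $L^2$ the leading part of the source cancels against a term from the director equation. No such cancellation is available in $L^p$.

We therefore treat the Ericksen stress as an unknown in its own right. It solves a diffusive equation of Oldroyd-B type, with an additional source that is quadratic in $\nabla^2d$. So the correction of \cite{HKR,ER} can be applied to it, and, as in \cite{DLY}, we estimate the corrected vorticity
$$\Gamma=(1-\nu)\omega+\RR\sigma$$
in $L^p$. Three observations close the estimate for large data.

\noindent\textbf{1.} The transport commutator is of Calder\'on type. It is bounded in $L^p$ by $\|\omega\|_{L^p}\|\sigma\|_{L^\infty}$, with no regularity required of $\sigma$.

\noindent\textbf{2.} The new source contributes $\int\|\nabla^2d\|_{L^{2p}}^2dt$. Maximal regularity bounds this by an expression that is quadratic in the velocity. However,
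$$\|u\|_{L^{2p}}^2\le C\|u\|_{L^2}\|\omega\|_{L^p},$$
and $\|u\|_{L^2}$ is bounded. The contribution is thus only linear in $\|\omega\|_{L^p}$.

\noindent\textbf{3.} We obtain a linear Gronwall inequality with coefficient $\|\nabla d\|_{L^\infty}^2$. By an inequality of Brezis--Gallou\"et type \cite{BG}, this exceeds $\|\nabla d\|_{H^1}^2$ by a single logarithm, which Gronwall's lemma can absorb.

\noindent\textbf{Structure of the paper.} Section 2 collects the linear estimates and the coercivity inequality. Section 3 proves bounds that are uniform in the viscosity. Section 4 passes to the limit and proves Theorems \ref{th1}--\ref{th3}. Section 5 proves Theorem \ref{th4}.

\section{Preliminaries}
We write $L^r_T(Y)=L^r(0,T;Y)$ and $C_T(Y)=C([0,T];Y)$. The space $C_0$ consists of the continuous functions that vanish at infinity, and $C^\gamma$ of the bounded H\"older functions. The notation $a\lesssim b$ means $a\le Cb$. For the Littlewood--Paley blocks $\Delta_j$ and the Besov spaces we follow \cite{BCD}; in particular $\|v\|_{B^0_{q,2}}^2=\sum_{j\ge-1}\|\Delta_jv\|_{L^q}^2$.

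We use the following standard facts, see \cite{BCD}. Since $q>2$, we have $\BB\hookrightarrow\dot B^0_{q,2}\hookrightarrow L^q$. Bony's decomposition gives
\begin{align}\label{mult}
\|av\|_{\BB}\lesssim\|a\|_{C^\gamma}\|v\|_{\BB},\qquad 0<\gamma<1 .
\end{align}
For divergence-free $u\in L^2$, the Calder\'on--Zygmund and Gagliardo--Nirenberg inequalities give
\begin{align}\label{GN}
\|\nabla u\|_{L^p}\lesssim\|\omega\|_{L^p},\qquad \|u\|_{L^q}^2\lesssim\|u\|_{L^2}\|\omega\|_{L^p}.
\end{align}
The operator $\RR$ is bounded on $L^r$ for $1<r<\infty$.

\begin{lemm}\label{log}
For all $\Lambda\ge e$ and $v\in H^1\cap W^{1,q}$,
$$\|v\|_{L^\infty}^2\le C\|v\|_{H^1}^2\ln\Lambda+\Lambda^{-2}\|\nabla v\|_{L^q}^2 .$$
\end{lemm}
\begin{proof}
For an integer $K\ge1$, the Bernstein and Cauchy--Schwarz inequalities give
$$\|v\|_{L^\infty}\lesssim\sum_{j<K}2^j\|\Delta_jv\|_{L^2}+\sum_{j\ge K}2^{-j(1-2/q)}\|\nabla v\|_{L^q}\lesssim\sqrt K\|v\|_{H^1}+2^{-K(1-2/q)}\|\nabla v\|_{L^q}.$$
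Take $K=\lceil C'\ln\Lambda\rceil$ with $C'$ large.
\end{proof}

\begin{lemm}\label{heat}
Let $r\in\{2,q\}$ and $v(t)=e^{t\Delta}v_0+\int_0^te^{(t-s)\Delta}\nabla f(s)\,ds$. With constants independent of time,
\begin{align}
\|v(t)\|_{L^r}^2&\le\|v(s)\|_{L^r}^2+C\int_s^t\|f\|_{L^r}^2\,ds'\qquad(s\le t),\label{heat1}\\
\|v\|_{L^\infty_T(L^r)}+\|\nabla v\|_{L^2_T(L^r)}&\le C\|v_0\|_{\BB}+C\|f\|_{L^2_T(L^r)}.\label{heat2}
\end{align}
\end{lemm}
\begin{proof}
By density we may assume that $v_0$ and $f$ are smooth. Testing the equation with $|v|^{r-2}v$ gives
$$\frac1r\frac d{dt}\|v\|_{L^r}^r+\int|v|^{r-2}|\nabla v|^2dx\le C\int|f||v|^{r-2}|\nabla v|\,dx .$$
Hence $\frac d{dt}\|v\|_{L^r}^r\lesssim\|f\|_{L^r}^2\|v\|_{L^r}^{r-2}$, which yields \eqref{heat1}. The caloric description of Besov norms \cite[Theorem 2.34]{BCD} gives $\|\nabla e^{t\Delta}v_0\|_{L^2(0,\infty;L^r)}\lesssim\|v_0\|_{\dot B^0_{r,2}}\lesssim\|v_0\|_{\BB}$. The gradient of the Duhamel term is bounded by the maximal $L^2_t(L^r)$ regularity of the heat equation \cite[Theorem 7.3]{LR}.
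\end{proof}

The next lemma is an endpoint bound for Calder\'on's first commutator.

\begin{lemm}\label{comm}
Let $u\in H^\infty$ be divergence free with $\omega\in L^p$, and let $\tau\in H^\infty$ be matrix valued. Then
$$\|[\RR,u\cdot\nabla]\tau\|_{L^p}\lesssim\|\omega\|_{L^p}\|\tau\|_{L^\infty}.$$
\end{lemm}
\begin{proof}
Let $A$ be a Fourier multiplier whose symbol is homogeneous of degree one and smooth away from the origin. The Leibniz rule of \cite[Corollary 1.4]{Li} states that, for Schwartz functions $a,g$ and $1<p<\infty$,
$$\|A(ag)-aAg-gAa\|_{L^p}\lesssim\||D|a\|_{L^p}\|g\|_{BMO}.$$
Consequently $\|A(ag)-aAg\|_{L^p}\lesssim\|\nabla a\|_{L^p}\|g\|_{L^\infty}$.

This extends to $a,g\in H^\infty$ with $\nabla a\in L^p$. Indeed, multiply $a$ and $g$ by a cutoff $\chi_R=\chi(\cdot/R)$. The commutators converge in $L^2$ as $R\to\infty$. Moreover, $\|a\nabla\chi_R\|_{L^p}$ is $O(R^{2/p-2})$ if $p\le2$ and $O(R^{-1})$ if $p\ge2$. So Fatou's lemma applies.

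Since $\dv u=0$, we have $[\RR,u\cdot\nabla]\tau=\sum_k\big(\RR\partial_k(u_k\tau)-u_k\RR\partial_k\tau\big)$. The lemma follows from \eqref{GN}.
\end{proof}

Let $u^n\in C_T(H^\infty)$ be divergence free and let $\nu_n>0$. Denote by $U_n(t,s)$ the propagator of $\partial_t+u^n\cdot\nabla-\nu_n\Delta$, and set
$$\So_n[g_0,F](t)=U_n(t,0)g_0+\int_0^tU_n(t,s)F(s)\,ds .$$
Part (2) of the following lemma is a form of the DiPerna--Lions stability theorem \cite{DL}; compare \cite{CCS,NSW}.

\begin{lemm}\label{trans}
Let $g_0\in L^p$ and $F\in L^1_T(L^p)$.\\
(1) We have $\So_n[g_0,F]\in C_T(L^p)$ and
\begin{align}\label{contr}
\|\So_n[g_0,F](t)\|_{L^p}\le\|g_0\|_{L^p}+\int_0^t\|F\|_{L^p}\,ds.
\end{align}
If $p\le2$, then also
\begin{align}\label{nash}
\nu_n\|\So_n[g_0,F]\|_{L^2_T(L^2)}^2\lesssim(\nu_nT)^{2-2/p}\big(\|g_0\|_{L^p}+\|F\|_{L^1_T(L^p)}\big)^2 .
\end{align}
(2) Assume that $\nu_n\to0$ and $u^n\to u$ in $C_T(L^2_{loc})$, where $u\in L^\infty_T(L^2)$ and $\nabla u\in L^\infty_T(L^p)$. Then $\So_n[g_0,F]$ converges in $C_T(L^p)$. The limit $\So[g_0,F]$ is linear in $(g_0,F)$ and satisfies \eqref{contr}.
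\end{lemm}
\begin{proof}
(1) The propagator is a contraction on every $L^r$, $1\le r\le\infty$. This gives \eqref{contr}, and continuity in time follows by density. Nash's inequality $\|g\|_{L^2}^2\lesssim\|g\|_{L^1}\|\nabla g\|_{L^2}$ and the $L^2$ energy identity give $\|U_n(t,s)\|_{L^1\to L^2}\lesssim(\nu_n(t-s))^{-1/2}$. By interpolation,
$$\|U_n(t,s)\|_{L^p\to L^2}\lesssim(\nu_n(t-s))^{1/2-1/p}.$$
As $p>1$, the right-hand side is square integrable in $t\in(s,T)$. Minkowski's inequality gives \eqref{nash}.

(2) By \eqref{contr} it suffices to treat smooth, compactly supported $g_0$ and $F$. Then $g^n=\So_n[g_0,F]$ is bounded in $L^\infty_T(L^1\cap L^\infty)$ and weakly equicontinuous in time. Every limit point is a bounded solution of $\partial_tg+u\cdot\nabla g=F$ with $g(0)=g_0$. By \cite{DL}, this solution is unique, belongs to $C_T(L^2)$ and is renormalized. In particular,
$$\|g(t)\|_{L^2}^2=\|g_0\|_{L^2}^2+2\int_0^t\!\!\int Fg\,dxds.$$
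The functions $g^n$ satisfy the same relation with $\le$. So, if $t_n\to t$, then $g^n(t_n)\rightharpoonup g(t)$ in $L^2$ and $\limsup\|g^n(t_n)\|_{L^2}\le\|g(t)\|_{L^2}$. Hence $g^n\to g$ in $C_T(L^2)$. Interpolation with $L^1$ or $L^\infty$ gives convergence in $C_T(L^p)$.
\end{proof}

The last lemma was proved in \cite{LLZ} for maps into a compact subset of an open hemisphere. We adapt the compactness argument given there.

\begin{lemm}\label{coer}
Let $\bar E,\kappa>0$. Let $d:\R^2\to\Sp$ satisfy $\nabla d\in H^1$, $\frac12\|\nabla d\|_{L^2}^2\le\bar E$, and one of the following:\\
(i) $d$ takes values in a closed hemisphere;\\
(ii) $\frac12\|\nabla d\|_{L^2}^2+4\pi|\deg d|\le8\pi-\kappa$.\\
Then $\|\nabla^2d\|_{L^2}\le C(\bar E,\kappa)\|\Delta d+|\nabla d|^2d\|_{L^2}$.
\end{lemm}
\begin{proof}
We have $\|\nabla^2d\|_{L^2}=\|\Delta d\|_{L^2}$. Since $h\cdot d=0$, we also have
\begin{align}\label{pyth}
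|\Delta d|^2=|h|^2+|\nabla d|^4 .
\end{align}
Suppose that the lemma fails. The hypotheses are invariant under dilations. So there are maps $d^k$, all satisfying (i) or all satisfying (ii), with $\|\Delta d^k\|_{L^2}=1$ and $\|h^k\|_{L^2}\to0$. In case (i) we rotate them into a common hemisphere. By \eqref{pyth}, $\|\nabla d^k\|_{L^4}\to1$. Summing the Sobolev inequality over the unit squares $I$ of a lattice gives
$$\|\nabla d^k\|_{L^4}^4\lesssim\|\nabla d^k\|_{H^1}^2\,\sup_I\|\nabla d^k\|_{L^4(I)}^2 .$$
After translations, $\|\nabla d^k\|_{L^4([0,1]^2)}$ is therefore bounded below. A subsequence converges, weakly in $H^2_{loc}$ and strongly in $W^{1,4}_{loc}$, to a nonconstant harmonic map $d^\infty$ of finite energy.

Such a map extends to the Riemann sphere \cite{SU} and is a nonconstant rational function of $z$ or of $\bar z$ \cite{EW}. Its image is dense in $\Sp$, which excludes (i). Moreover, its Jacobian $j^\infty=d^\infty\cdot(\partial_1d^\infty\times\partial_2d^\infty)$ has one sign, and $\int|j^\infty|\,dx\ge4\pi$.

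In case (ii), the Jacobians $j^k$ satisfy $|j^k|\le\frac12|\nabla d^k|^2$. Their positive and negative parts thus obey
$$\int(j^k)^\pm dx=\frac12\Big(\int|j^k|\,dx\pm4\pi\deg d^k\Big)\le4\pi-\frac\kappa2 .$$
Since $j^k\to j^\infty$ in $L^1_{loc}$, this is a contradiction.
\end{proof}

\section{Global estimates}
In this section $\nu\in(0,\frac12]$ and the data are smooth. We abbreviate
$$B=\nabla d,\qquad f=-u\cdot\nabla d+|\nabla d|^2d,$$
so that
\begin{align}\label{eqB}
\partial_td-\Delta d=f,\qquad \partial_tB-\Delta B=\nabla f .
\end{align}

\subsection{Basic energy estimates}
We first recall the local theory; see \cite{LLW,LLZ}. There is a unique maximal solution with $u,\,d-d_0\in C([0,T^*);H^\infty)$ and $|d|=1$, and
\begin{align}\label{crit}
T^*<\infty\quad\Longrightarrow\quad\int_0^{T^*}\|(u,B)\|_{L^4}^4\,dt=\infty .
\end{align}
No limit of $d_0$ at infinity is needed for this. The solution is obtained by a contraction argument for $(u,d-d_0)$ in $H^k\times H^{k+1}$, $k\ge2$. The constraint persists because $(D_t-\Delta)(|d|^2-1)=2|B|^2(|d|^2-1)$. Finally, $V=(u,B)$ satisfies
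$$\frac d{dt}\|\nabla V\|_{L^2}^2+\nu\|\nabla^2V\|_{L^2}^2\le C_\nu\|V\|_{L^4}^4\|\nabla V\|_{L^2}^2 .$$
If the integral in \eqref{crit} is finite, this inequality and \eqref{EL} bound $V$ in $L^4(0,T^*;L^\infty)$, which controls all higher norms.

\begin{prop}\label{basic}
Let $E_0\le\bar E$. Assume {\rm(G1)} or $E_0+4\pi|\deg d_0|\le8\pi-\kappa$. Then $T^*=\infty$, \eqref{EL} holds, and
\begin{align}\label{H2}
\int_0^\infty\|\nabla B\|_{L^2}^2\,dt\le C(\bar E,\kappa).
\end{align}
\end{prop}
\begin{proof}
Since $(\dv\sigma)_i=\partial_id\cdot\Delta d+\frac12\partial_i|B|^2$ and $h\cdot\Delta d=|h|^2$, we have
\begin{align}\label{two}
\begin{aligned}
\frac12\frac d{dt}\|u\|_{L^2}^2+\nu\|\nabla u\|_{L^2}^2&=-\int(u\cdot\nabla d)\cdot\Delta d\,dx,\\
\frac12\frac d{dt}\|B\|_{L^2}^2+\|h\|_{L^2}^2&=\int(u\cdot\nabla d)\cdot\Delta d\,dx .
\end{aligned}
\end{align}
Adding these identities gives \eqref{EL}.

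For a constant vector $\ell$, the bounded function $d\cdot\ell$ solves $(D_t-\Delta)(d\cdot\ell)=|B|^2\,d\cdot\ell$. By the maximum principle, (G1) is preserved. The degree is preserved too, because
$$\partial_t\big(d\cdot(\partial_1d\times\partial_2d)\big)=\partial_1\big(d\cdot(\partial_td\times\partial_2d)\big)+\partial_2\big(d\cdot(\partial_1d\times\partial_td)\big).$$
So Lemma \ref{coer} applies at each time, and \eqref{EL} gives \eqref{H2} on $[0,T^*)$. Ladyzhenskaya's inequality now shows that the integral in \eqref{crit} is finite. Hence $T^*=\infty$.
\end{proof}

\subsection{Global estimates of vorticity}
Differentiating the director equation gives
$$(D_t-\Delta)\partial_id=-\partial_iu_k\,\partial_kd+\partial_i(|B|^2d),$$
with summation over repeated indices. We take the scalar product with $\partial_jd$, symmetrize in $i,j$, and use $d\cdot\partial_jd=0$. The result is
\begin{align}\label{eqsigma}
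(D_t-\Delta)\sigma=N-W(u,\sigma),
\end{align}
where
$$N_{ij}=2|B|^2\sigma_{ij}-2\partial_k\partial_id\cdot\partial_k\partial_jd,\qquad W(u,\sigma)_{ij}=\partial_iu_k\,\sigma_{kj}+\partial_ju_k\,\sigma_{ki}.$$
A divergence-free field in $L^2$ is determined by its vorticity. We may therefore define
$$\LL(\omega,\sigma)=-\RR W(u,\sigma)-[\RR,u\cdot\nabla]\sigma .$$
By \eqref{GN} and Lemma \ref{comm},
\begin{align}\label{Lb}
\|\LL(\omega,\sigma)\|_{L^p}\lesssim\|\omega\|_{L^p}\|\sigma\|_{L^\infty}.
\end{align}
The pairs covered by Lemma \ref{comm} are dense in $L^p\times C_0$. So $\LL$ extends to a bounded bilinear map from $L^p\times C_0$ to $L^p$.

Applying $\RR$ to \eqref{eqsigma}, we find
$$(D_t-\nu\Delta)\RR\sigma=(1-\nu)\Delta\RR\sigma+\RR N+\LL(\omega,\sigma).$$
We add $(1-\nu)$ times \eqref{vort}. Then $\Gamma=(1-\nu)\omega+\RR\sigma$ satisfies
\begin{align}\label{eqG}
(D_t-\nu\Delta)\Gamma=F,\qquad F=\RR N+\LL(\omega,\sigma).
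\end{align}

Define
\begin{gather*}
Z(t)=\int_0^t\|\nabla B\|_{L^q}^2ds,\qquad G(t)=\int_0^t\|B\|_{L^\infty}^2ds,\qquad M(t)=\int_0^t\|B\|_{H^1}^2ds,\\
X(t)=\|\omega(t)\|_{L^p}+\|B(t)\|_{L^q}^2+Z(t),\qquad X_0=\|\omega_0\|_{L^p}+\|\nabla d_0\|_{\BB}^2 .
\end{gather*}

\begin{prop}\label{main}
Let $E_0\le\bar E$. There is a constant $C=C(p,\bar E)$, independent of $\nu$, such that for all $t<T^*$,
\begin{align}\label{mainest}
X(t)+G(t)+\int_0^t\big(\|F\|_{L^p}+\|f\|_{L^q}^2\big)ds\le(e+X_0)^{C\exp(CM(t))}.
\end{align}
\end{prop}
\begin{proof}
The source in \eqref{vort} is quadratic in $H^\infty$ functions. It is thus bounded in $L^1\cap L^\infty$ on compact subintervals of $[0,T^*)$. By Lemma \ref{trans}, $X$ is finite and continuous.

We begin with the director. By \eqref{GN} and \eqref{EL},
\begin{align}\label{fb}
\|f\|_{L^q}^2\lesssim\|B\|_{L^\infty}^2\big(\|u\|_{L^q}^2+\|B\|_{L^q}^2\big)\lesssim\|B\|_{L^\infty}^2X .
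\end{align}
Applying \eqref{heat2} to \eqref{eqB} gives
\begin{align}\label{Bb}
\|B(t)\|_{L^q}^2+Z(t)\lesssim X_0+\int_0^t\|B\|_{L^\infty}^2X\,ds .
\end{align}

We turn to the vorticity. Since $q=2p$, we have $\|\sigma\|_{L^p}\lesssim\|B\|_{L^q}^2$. Together with \eqref{Lb}, this gives
\begin{align}\label{Fb}
\|F\|_{L^p}\lesssim\|\nabla B\|_{L^q}^2+\|B\|_{L^\infty}^2\big(\|B\|_{L^q}^2+\|\omega\|_{L^p}\big)\le Z'+\|B\|_{L^\infty}^2X .
\end{align}
Now apply \eqref{contr} to \eqref{eqG} and use $1-\nu\ge\frac12$. We get
\begin{align*}
\|\omega(t)\|_{L^p}&\lesssim\|\Gamma(t)\|_{L^p}+\|B(t)\|_{L^q}^2\\
&\lesssim X_0+Z(t)+\|B(t)\|_{L^q}^2+\int_0^t\|B\|_{L^\infty}^2X\,ds .
\end{align*}
With \eqref{Bb}, this yields $X(t)\lesssim X_0+\int_0^t\|B\|_{L^\infty}^2X\,ds$. By Gronwall's lemma,
\begin{align}\label{XG}
X(t)\le CX_0e^{CG(t)}.
\end{align}

It remains to bound $G$. We use Lemma \ref{log} at time $s$ with $\Lambda=e+Z(s)$. Since $\int_0^t(e+Z)^{-2}Z'\,ds\le1$, we obtain
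\begin{align}\label{GX}
G(t)\le1+C\int_0^t\|B\|_{H^1}^2\ln(e+X)\,ds .
\end{align}
Inserting this in \eqref{XG} gives
$$\ln(e+X(t))\le C\ln(e+X_0)+C\int_0^t\|B\|_{H^1}^2\ln(e+X)\,ds .$$
Hence $\ln(e+X(t))\le C\ln(e+X_0)e^{CM(t)}$. The other terms in \eqref{mainest} are then bounded by \eqref{GX}, \eqref{Fb} and \eqref{fb}, after increasing $C$.
\end{proof}

Under the hypotheses of Proposition \ref{basic} we have $M(t)\le2\bar Et+C(\bar E,\kappa)$. So \eqref{mainest} is a global bound that does not depend on $\nu$.

\begin{rema}\label{local}
For arbitrary smooth data, the inequality $\|B\|_{L^\infty}\lesssim\|B\|_{L^q}^{1-1/p}\|\nabla B\|_{L^q}^{1/p}$ gives $G(t)\lesssim t^{1-1/p}\sup_{[0,t]}X$. By \eqref{XG} and a continuity argument, $X$ and $G$ are bounded up to a time $T_0(p,\bar E,X_0)>0$. Since $\|B\|_{L^4}^4\le2\bar E\|B\|_{L^\infty}^2$, it follows from \eqref{EL}, \eqref{pyth} and \eqref{crit} that $T^*>T_0$ and that $M(T_0)$ is bounded. The arguments of Section 4 therefore apply on $[0,T_0]$ without any geometric condition.
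\end{rema}

\section{Global existence and energy conservation}
Let $(u^n,d^n)$ be as in Theorem \ref{th2}. By \eqref{conv0}, the energies and the degrees of the data converge. So for large $n$ Proposition \ref{basic} applies with fixed $\bar E$ and $\kappa$, and the solutions are global. Fix $T>0$. By Proposition \ref{main} and \eqref{GN},
\begin{align}\label{unif}
\|(u^n,B^n)\|_{L^\infty_T(L^2\cap L^q)}+\|\nabla u^n\|_{L^\infty_T(L^p)}+\|B^n\|_{L^2_T(H^1\cap W^{1,q})}+\|F^n\|_{L^1_T(L^p)}\le C_T .
\end{align}

The equations then bound $\partial_tu^n$ in $L^\infty_T(H^{-3})$ and $\partial_td^n$ in $L^2_T(L^2)$. The embedding $W^{1,p}_{loc}\hookrightarrow L^q_{loc}$ is compact, because $p>1$. By the Aubin--Lions lemma and a diagonal argument, there is a subsequence such that, for every $T$,
\begin{align}\label{loc}
u^n\to u\ \text{ in }C_T(L^q_{loc}),\qquad d^n\to d\ \text{ in }C_T(L^2_{loc})\cap L^2_T(H^1_{loc}).
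\end{align}
This suffices to pass to the limit in every nonlinear term. Thus $(u,d)$ is a weak solution in the sense of Definition \ref{def}. It inherits the first three bounds in \eqref{unif}, and it satisfies \eqref{eqB} with $\partial_td\in L^2_T(L^2)$. We now improve the convergence, first for the director and then for the vorticity.

\begin{prop}\label{convd}
We have $B^n\to B$ in $C_T(L^2\cap L^q)$ and in $L^2_T(H^1\cap W^{1,q})$.
\end{prop}
\begin{proof}
Let $\delta=d^n-d$. Then $\partial_t\delta-\Delta\delta=f^n-f$, where
\begin{align}\label{df}
f^n-f=-u^n\cdot\nabla\delta-(u^n-u)\cdot\nabla d+\big(\nabla\delta:(B^n+B)\big)d^n+|B|^2\delta .
\end{align}
Since $B\in L^2_T(W^{1,q})\subset L^2_T(C_0)$, the norm of $B$ in $L^2_T(L^\infty(|x|>R))$ tends to $0$ as $R\to\infty$. We use \eqref{loc} on $\{|x|\le R\}$ and \eqref{unif} on the complement, and find
\begin{align}\label{du}
(u^n-u)\cdot\nabla d\to0\quad\text{in }L^2_T(L^2\cap L^q).
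\end{align}
In the $L^2$ estimate for $\delta$, the first term of \eqref{df} drops out. Therefore
$$\frac d{dt}\|\delta\|_{L^2}^2\le C\big(1+\|B^n\|_{L^\infty}^2+\|B\|_{L^\infty}^2\big)\|\delta\|_{L^2}^2+\|(u^n-u)\cdot\nabla d\|_{L^2}^2 .$$
By \eqref{conv0} and Gronwall's lemma, $\delta\to0$ in $L^\infty_T(L^2)$.

As $q>2$, for every $\varepsilon>0$ we have
$$\|\delta\|_{L^\infty}\le\varepsilon\|\nabla\delta\|_{L^q}+C_\varepsilon\|\delta\|_{L^2},\qquad\|\nabla\delta\|_{L^\infty}\le\varepsilon\|\nabla^2\delta\|_{L^q}+C_\varepsilon\|\delta\|_{L^2}.$$
So $\delta\to0$ in $L^\infty_T(L^\infty)$ and $\nabla\delta\to0$ in $L^2_T(L^\infty)$. By \eqref{unif} and \eqref{du}, every term of \eqref{df} now tends to $0$ in $L^2_T(L^2\cap L^q)$. It remains to apply \eqref{heat2} to $v=\nabla\delta$ with $r=2$ and $r=q$.
\end{proof}

Proposition \ref{convd}, the uniform convergence of $d^n$ and H\"older's inequality give
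\begin{align}\label{convs}
\sigma^n\to\sigma\ \text{ in }C_T(L^p)\cap L^1_T(C_0),\qquad N^n\to N\ \text{ in }L^1_T(L^p),\qquad h^n\to h\ \text{ in }L^2_T(L^2).
\end{align}

\begin{prop}\label{convw}
We have $\omega^n\to\omega$ in $C_T(L^p)$, and $F^n\to F=\RR N+\LL(\omega,\sigma)$ in $L^1_T(L^p)$.
\end{prop}
\begin{proof}
Let $\So_n$ and $\So$ be as in Lemma \ref{trans}. By \eqref{eqG}, $\Gamma^n=\So_n[\Gamma^n_0,F^n]$. By \eqref{conv0}, $\Gamma_0^n\to\Gamma_0=\omega_0+\RR\sigma(0)$ in $L^p$. With $u$ and $d$ fixed, consider the linear equation
\begin{align}\label{volt}
\bar\omega=\So[\Gamma_0,\bar F]-\RR\sigma,\qquad \bar F=\RR N+\LL(\bar\omega,\sigma),
\end{align}
for an unknown $\bar\omega\in C_T(L^p)$. By \eqref{contr} and \eqref{Lb}, the right-hand side is a contraction for the norm
$$\sup_{t\le T}\ \exp\Big(-\lambda\int_0^t\|\sigma\|_{L^\infty}ds\Big)\|\bar\omega(t)\|_{L^p}$$
when $\lambda$ is large. So \eqref{volt} has a solution. Subtracting, we get
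\begin{align*}
(1-\nu_n)\omega^n-\bar\omega&=\So_n[\Gamma^n_0-\Gamma_0,F^n-\bar F]+(\So_n-\So)[\Gamma_0,\bar F]-\RR(\sigma^n-\sigma),\\
F^n-\bar F&=\RR(N^n-N)+\LL(\omega^n,\sigma^n-\sigma)+\LL(\omega^n-\bar\omega,\sigma).
\end{align*}
By Lemma \ref{trans}, \eqref{Lb}, \eqref{unif} and \eqref{convs}, there are $\varepsilon_n\to0$ such that
$$\|(\omega^n-\bar\omega)(t)\|_{L^p}\le\varepsilon_n+C\int_0^t\|\sigma\|_{L^\infty}\|\omega^n-\bar\omega\|_{L^p}\,ds,\qquad t\le T.$$
Gronwall's lemma gives $\omega^n\to\bar\omega$ in $C_T(L^p)$, and then $F^n\to\bar F$ in $L^1_T(L^p)$. Finally, \eqref{loc} shows that $\bar\omega=\omega$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
We still have to prove \eqref{EE}, \eqref{diss} and the convergence of $u^n$ in $C_T(L^2)$.

\emph{The case $p\le2$.} The tensor $u^n\otimes u^n+\sigma^n$ is bounded in $L^\infty_T(L^1)$. So the momentum equation gives $|\widehat{u^n}(t,\xi)|\le|\widehat{u^n_0}(\xi)|+CT|\xi|$. We use this bound for $|\xi|\le\rho$. For $|\xi|>\rho$ we use the Hausdorff--Young inequality and the fact that $|\xi|^{-1}\in L^s(|\xi|>\rho)$ when $\frac1s=\frac1p-\frac12<\frac12$. This gives
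$$\|u^n-u^m\|_{C_T(L^2)}\lesssim\sup_k\|\widehat{u_0^k}\|_{L^2(|\xi|\le\rho)}+T\rho^2+C_\rho\|\omega^n-\omega^m\|_{C_T(L^p)} .$$
Since $u_0^k$ converges in $L^2$, the first term tends to $0$ with $\rho$. By Proposition \ref{convw}, $u^n\to u$ in $C_T(L^2)$.

Next, $\|\nabla u^n\|_{L^2}^2=\|\omega^n\|_{L^2}^2\lesssim\|\Gamma^n\|_{L^2}^2+\|B^n\|_{L^4}^4$. We bound the first term by \eqref{nash} and \eqref{unif}, and the second by \eqref{pyth} and \eqref{H2}. Thus
$$\nu_n\int_0^T\|\nabla u^n\|_{L^2}^2\,dt\le C_T\big(\nu_n^{2-2/p}+\nu_n\big)\le 2C_T\nu_n^{2-2/p}.$$
Passing to the limit in \eqref{EL} gives \eqref{EE}.

\emph{The case $p>2$.} Now $u\in L^\infty_T(L^2\cap L^\infty)$, so $u\cdot\nabla u\in L^\infty_T(L^2)$ and $|u|^2u\in L^\infty_T(W^{1,1})$. Also $\dv\sigma\in L^1_T(L^2)$, and hence $\partial_tu\in L^1_T(L^2)$. This justifies \eqref{two} for $(u,d)$ with $\nu=0$. We conclude that $u\in C_T(L^2)$ and that \eqref{EE} holds.

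Let $t_n\to t$ in $[0,T]$. We compare \eqref{EL} with \eqref{EE}, using Proposition \ref{convd} and \eqref{convs}. This gives
$$\frac12\|u^n(t_n)\|_{L^2}^2+\nu_n\int_0^{t_n}\|\nabla u^n\|_{L^2}^2\,ds\to\frac12\|u(t)\|_{L^2}^2 .$$
On the other hand, $u^n(t_n)\rightharpoonup u(t)$ in $L^2$ by \eqref{loc}. So the convergence is strong and the viscous term tends to $0$. This proves \eqref{diss} and the convergence in $C_T(L^2)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
It suffices to construct smooth data as in Theorem \ref{th2}. Let $\eta_n\ge0$ be a standard mollifier at scale $1/n$, and let $\Pi(y)=y/|y|$. By Morrey's inequality, $d_0\in C^\gamma$ with $\gamma=1-\frac1p$. So $\eta_n*d_0\to d_0$ uniformly, and for large $n$ we may define
$$u_0^n=\eta_n*u_0,\qquad d_0^n=\Pi(\eta_n*d_0).$$
These data are smooth. Every closed hemisphere that contains the values of $d_0$ also contains those of $d_0^n$.

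The first two terms of \eqref{conv0} tend to $0$, and the third is at most $Cn^{-1}\|\nabla d_0\|_{L^2}$. For the last one, write
$$\nabla d_0^n=D\Pi(\eta_n*d_0)\,(\eta_n*\nabla d_0),\qquad \nabla d_0=D\Pi(d_0)\nabla d_0 .$$
The factor $D\Pi(\eta_n*d_0)$ is bounded in $C^\gamma$ and converges uniformly, so it converges to $D\Pi(d_0)$ in $C^{\gamma/2}$. Also $\eta_n*\nabla d_0\to\nabla d_0$ in $\BB$. Now \eqref{mult} gives \eqref{conv0}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th3}}]
Write $b_0=\nabla^\perp\psi_0$ and set $d_0=(\cos\psi_0,\sin\psi_0,0)$. By Morrey's inequality, $\cos\psi_0$ and $\sin\psi_0$ belong to $C^{1-1/p}$. So $\nabla d_0\in\BB$ by \eqref{mult}, and (G1) holds.

Take the approximations from the preceding proof. They satisfy $d_3^n=0$ initially, and hence at all times. Therefore $d^n=(\cos\psi^n,\sin\psi^n,0)$ for a smooth function $\psi^n$, which solves $\partial_t\psi^n+u^n\cdot\nabla\psi^n=\Delta\psi^n$. Put
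$$b^n=\nabla^\perp\psi^n=d_1^n\nabla^\perp d_2^n-d_2^n\nabla^\perp d_1^n .$$
Then $\sigma^n=|b^n|^2{\rm Id}-b^n\otimes b^n$. So $(u^n,b^n)$ solves \eqref{MHD} with the additional term $\nu_n\Delta u^n$ in the first equation. Moreover,
$$|b^n|=|B^n|,\qquad \curl b^n=d_1^nh_2^n-d_2^nh_1^n,\qquad |\curl b^n|=|h^n| .$$
By Proposition \ref{convd}, \eqref{convs} and the uniform convergence of $d^n$, the fields $b^n$ converge in $C_T(L^2)\cap L^2_T(H^1)$. The limit $(u,b)$ solves \eqref{MHD}, and \eqref{EE} becomes the stated energy equality.
\end{proof}

\section{Optimal decay rate}
We prove Theorem \ref{th4}. Set $w=d-\bar d$, so that $(D_t-\Delta)w=|B|^2d$. For each $T$ we have $w\in L^2_T(H^2)$ and $\partial_tw\in L^2_T(L^2)$. This justifies the energy estimates below.

\begin{prop}\label{large}
If $w(0)\in L^2$, then \eqref{unif} holds for $(u,d)$ with a constant independent of $T$, and $\|\omega(t)\|_{L^p}$ converges as $t\to\infty$.
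\end{prop}
\begin{proof}
As in \cite{LLZ}, we test the equation with $w$ and use $\|B\|_{L^4}^2\lesssim\|B\|_{L^2}\|\nabla B\|_{L^2}$. This gives
\begin{align}\label{w2}
\frac d{dt}\|w\|_{L^2}^2+\|B\|_{L^2}^2\le C\|\nabla B\|_{L^2}^2\|w\|_{L^2}^2 .
\end{align}
The same inequality holds for the approximations. With \eqref{H2}, it bounds $\int_0^\infty\|B^n\|_{H^1}^2dt$ uniformly in $n$. The right-hand side of \eqref{mainest} is then bounded uniformly in $n$ and $t$. In the limit we obtain \eqref{unif} on $(0,\infty)$, as well as $f\in L^2(0,\infty;L^q)$.

Since $H^1\hookrightarrow L^q$, the function $\|B\|_{L^q}^2$ is integrable on $(0,\infty)$. By \eqref{heat1}, it tends to $0$. Hence $\|\RR\sigma(t)\|_{L^p}\to0$. Now apply \eqref{contr} to \eqref{eqG} on $[s,t]$ and let $n\to\infty$. By Proposition \ref{convw}, $\Gamma=\omega+\RR\sigma$ satisfies
$$\|\Gamma(t)\|_{L^p}\le\|\Gamma(s)\|_{L^p}+\int_s^t\|F\|_{L^p}\,ds' .$$
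So $\|\Gamma(t)\|_{L^p}+\int_t^\infty\|F\|_{L^p}ds$ is nonincreasing. Therefore $\|\Gamma(t)\|_{L^p}$ converges, and so does $\|\omega(t)\|_{L^p}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th4}}]
Only \eqref{decay} remains. Let $\beta_\varepsilon(y)=\sqrt{\varepsilon^2+|y|^2}-\varepsilon$. This function is convex and $|D\beta_\varepsilon|\le1$. Testing the equation with $D\beta_\varepsilon(w)$ gives $\frac d{dt}\int\beta_\varepsilon(w)\,dx\le\|B\|_{L^2}^2$. Letting $\varepsilon\to0$, we find
$$\sup_{t\ge0}\|w(t)\|_{L^1}\le\|w(0)\|_{L^1}+\int_0^\infty\|B\|_{L^2}^2\,dt<\infty .$$
Let $y(t)=\|w(t)\|_{L^2}^2\exp\big(-C\int_0^t\|\nabla B\|_{L^2}^2ds\big)$, with $C$ as in \eqref{w2}. By Proposition \ref{large}, $y$ is comparable to $\|w\|_{L^2}^2$. By \eqref{w2} and Nash's inequality, $y'\le-c\|B\|_{L^2}^2\le-c'y^2$. Consequently
\begin{align}\label{d1}
\|w(t)\|_{L^2}^2+\int_t^\infty\|B\|_{L^2}^2\,ds\lesssim(1+t)^{-1}.
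\end{align}

Next, \eqref{eqB} gives $\frac d{dt}\|B\|_{L^2}^2+\|\nabla B\|_{L^2}^2\le\|f\|_{L^2}^2$. Since $u$ is bounded in $L^q$ uniformly in time,
$$\|u\cdot\nabla d\|_{L^2}^2\lesssim\|B\|_{L^{2p/(p-1)}}^2\lesssim\|B\|_{L^2}^{2-2/p}\|\nabla B\|_{L^2}^{2/p}.$$
Young's inequality then yields
$$\frac d{dt}\|B\|_{L^2}^2+\frac12\|\nabla B\|_{L^2}^2\le\big(C+2\|B\|_{L^\infty}^2\big)\|B\|_{L^2}^2 .$$
The function $\|B\|_{L^\infty}^2$ is integrable on $(0,\infty)$. So, for $s\le t$,
$$\|B(t)\|_{L^2}^2+\int_t^\infty\|\nabla B\|_{L^2}^2\,ds'\lesssim\|B(s)\|_{L^2}^2+\int_s^\infty\|B\|_{L^2}^2\,ds' .$$
For $t\le1$ we take $s=0$. For $t\ge1$ we average over $s\in[t-1,t]$ and use \eqref{d1}. This bounds the first two terms of \eqref{decay}. Finally, \eqref{EE} gives
$$\frac12\|u(t)\|_{L^2}^2-E_\infty=\int_t^\infty\|h\|_{L^2}^2\,ds-\frac12\|B(t)\|_{L^2}^2 ,$$
and $\|h\|_{L^2}\le\|\nabla B\|_{L^2}$ by \eqref{pyth}. This bounds the third term.
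\end{proof}

\end{document}
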